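\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Well-posedness for the trace fractional Laplacian]{A short proof of well-posedness for the trace and the mid-range fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the existence and uniqueness theorem of Rossi and Ruiz-Cases for the trace and the mid-range fractional Laplacians. When the small jumps are removed, the Dirichlet problem is solved by a contraction. A single doubling of variables, with a logarithmic penalization, shows that these approximations converge uniformly, and it also gives the comparison principle and the boundary values. Neither barriers nor Perron's method are needed. The proof works for every $s\in(0,1)$ and every bounded Lipschitz domain.
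\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of a function is the sum of the eigenvalues of its Hessian, and each eigenvalue is a max-min of second derivatives along lines. Rossi and Ruiz-Cases \cite{RR} replaced these derivatives by derivatives of order $2s$ and studied the fractional eigenvalues
\[
\Lambda_i^s u(x)=\sup_{\dim S=N-i+1}\ \inf_{z\in S,\ |z|=1}\ \mathrm{p.v.}\int_{\R}\frac{u(x+tz)-u(x)}{|t|^{1+2s}}\,dt,\qquad i=1,\dots,N.
\]
Here $S$ runs over linear subspaces of $\R^N$, and we omit a positive normalizing constant. The \emph{trace fractional Laplacian} is $-\sum_i\Lambda_i^s$, and the \emph{mid-range fractional Laplacian} is $-\frac12(\Lambda_1^s+\Lambda_N^s)$. Their Dirichlet problems in a bounded open set $\Omega\subset\R^N$ are
\begin{equation}\label{trace}
\begin{cases}
\sum_{i=1}^N\Lambda_i^s u=0 & \text{in }\Omega,\\
u=g & \text{in }\R^N\setminus\Omega,
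\end{cases}
\end{equation}
and
\begin{equation}\label{mid}
\begin{cases}
\Lambda_1^s u+\Lambda_N^s u=0 & \text{in }\Omega,\\
u=g & \text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}

The main result of \cite{RR}, Theorem 1.1 there, is that both problems have a unique viscosity solution when $s\in(1/2,1)$, $\Omega$ is a $C^2$ domain, and $g$ is continuous and bounded. Our goal is to give a simpler proof. Of the domain we use only that, for some $c_0>0$,
\begin{equation}\label{density}
|B_r(y)\setminus\overline\Omega|\ge c_0r^N\qquad\text{for all }y\in\partial\Omega,\ r>0.
\end{equation}
Bounded Lipschitz domains, and in particular bounded $C^2$ domains, satisfy \eqref{density}: use an exterior cone for small $r$, the boundedness of $\Omega$ for large $r$, and monotonicity in between.

\begin{theorem}\label{main}
Let $s\in(0,1)$, let $\Omega$ be a bounded open set satisfying \eqref{density}, and let $g\in C(\R^N\setminus\Omega)$ be bounded. Then each of the problems \eqref{trace} and \eqref{mid} has exactly one viscosity solution. This solution is continuous in $\R^N$ and equals $g$ in $\R^N\setminus\Omega$. Moreover, every viscosity subsolution lies below every viscosity supersolution.
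\end{theorem}

The notion of solution is that of \cite{RR}. Thus sub and supersolutions are only semicontinuous, and they satisfy the condition on $\partial\Omega$ only in a relaxed sense. It was suggested in \cite{RR} that continuity up to the boundary might fail for $s\le1/2$; Theorem \ref{main} shows that it does not. The rest of the well-posedness theory, \cite[Theorem 1.2]{RR}, follows in a few lines.

\begin{theorem}\label{data}
In the setting of Theorem \ref{main}, let $u,u_1,u_2$ be the solutions with data $g,g_1,g_2$. If $g_1\ge g_2$, then $u_1\ge u_2$. In general,
\[
\|u_1-u_2\|_{L^\infty(\Omega)}\le\|g_1-g_2\|_{L^\infty(\R^N\setminus\Omega)}.
\]
If $u(x_0)\ge\sup_{\R^N\setminus\Omega}g$ for some $x_0\in\Omega$, then $u$ is constant in $\R^N$.
\end{theorem}

Let us compare with earlier arguments. The proof in \cite{RR} follows \cite{BCI,dPQR} and has three stages. First, a test function built from the signed distance shows that the boundary condition is not lost. Next, comparison is proved by doubling variables, selecting almost optimal directions and passing to the limit in three parameters. Finally, existence is obtained from the Perron method of \cite{BI}, applied to obstacle problems, and from half-relaxed limits. Another possible route is to adapt the comparison proof and the Perron construction given in \cite{BGSc} for fractional truncated Laplacians. This requires barriers. For the mid-range operator in $C^2$ domains, one is given by a power of the distance \cite[Proposition 4.1]{BGSi}, and that computation already does not need $s>1/2$.

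Here everything rests on one estimate, Theorem \ref{key}, which compares approximate sub and supersolutions. We double variables with the penalization
\[
\varepsilon\log\big(1+|x|^2+|y|^2+k^2|x-y|^2\big).
\]
Suppose that $y$ is outside $\Omega$ and $x$ is inside, at distance $r$ from the boundary. The logarithm then contributes at most $C\varepsilon r^{-2s}$ along every line through $x$, with $C$ independent of $k$. Along some line, the jumps that leave $\Omega$ contribute a negative term of order $r^{-2s}$ with no factor $\varepsilon$. Hence the boundary is handled by the same inequality as the interior, and no limit is taken in the proof. The estimate also applies to the equations without jumps shorter than $h$. It shows that their solutions, which are continuous and equal $g$ outside $\Omega$, are uniformly Cauchy as $h\to0$. Beyond basic real analysis, we use only the Tietze extension theorem and the contraction principle.

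Several ingredients are known. The use of the jumps across the boundary to enforce the Dirichlet condition comes from \cite{BCI}, and the observation that one good direction suffices for these operators is from \cite{RR}. The interior case of our estimate uses the jumps longer than the diameter, as in \cite[Theorem 4.1]{BGSc}. Concave penalizations go back to Ishii and Lions \cite{IL}, and logarithmic weights are a standard way to localize maxima. The concavity inequality behind Lemma \ref{loglemma} appears, for radial functions, in \cite[Lemma 2.4]{BGSi}, where it is used for H\"older regularity. Approximation by operators of order zero is studied in \cite{FT}. The cutoff that keeps our approximations continuous is borrowed from dynamic programming principles \cite{H}, and the identification of the limit is the usual argument for monotone schemes \cite{BS}; see also \cite{dTRR}. Our contribution is the logarithmic estimate, which treats the interior, the boundary and the convergence together.

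Section \ref{sect-proof} contains the proofs of both theorems. In Section \ref{sect-ext} we point out other operators that they cover.

\section{Comparison, existence and uniqueness}\label{sect-proof}

\subsection{Notation and the notion of solution}

We extend $g$ to a bounded continuous function on $\R^N$ and set
\[
\ell=\operatorname{diam}\Omega,\quad d(x)=\operatorname{dist}(x,\R^N\setminus\Omega),\quad d\nu=\frac{dt}{|t|^{1+2s}},\quad\sigma(\delta)=\frac{\delta^{2-2s}}{2-2s}.
\]
Note that $\nu\{|t|>r\}=r^{-2s}/s$. For a bounded Borel function $u$, for $\phi\in C^2(\R^N)$ and for $\delta>0$, we define two bounded even functions of $z\in\mathbb S^{N-1}$,
\begin{align*}
I_\delta\phi(x)(z)&=\int_0^\delta\big(\phi(x+tz)+\phi(x-tz)-2\phi(x)\big)\,d\nu,\\
J_\delta u(x)(z)&=\int_{|t|>\delta}\big(u(x+tz)-u(x)\big)\,d\nu.
\end{align*}
If $u$ is also continuous, then $x\mapsto J_\delta u(x)$ is continuous for the supremum norm, by dominated convergence and the compactness of the sphere.

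We say that $\phi$ \emph{touches $u$ from above in $B_\delta(x)$} if the maximum of $u-\phi$ over this ball is attained at $x$. If in addition $|D^2\phi|\le K$ in the ball, in operator norm, then for $0<h\le\delta$ we have
\begin{equation}\label{touch}
J_hu(x)-J_\delta u(x)\le I_\delta\phi(x)-I_h\phi(x)\le K\sigma(\delta),\qquad |I_h\phi(x)|\le K\sigma(h).
\end{equation}

For a bounded even function $\theta$ on the sphere, put
\[
\mu_i(\theta)=\sup_{\dim S=N-i+1}\ \inf_{z\in S,\ |z|=1}\theta(z).
\]
Let $F=\frac1N\sum_i\mu_i$ and $a=\frac1N$ for problem \eqref{trace}, and let $F=\frac12(\mu_1+\mu_N)$ and $a=\frac12$ for problem \eqref{mid}. Each $\mu_i$ is monotone, commutes with the addition of constants, and lies between $\mu_1=\inf$ and $\mu_N=\sup$. Therefore
\begin{gather}
F(\theta)-F(\theta')\le\sup(\theta-\theta'),\label{F1}\\
a\sup\theta+(1-a)\inf\theta\le F(\theta)\le a\inf\theta+(1-a)\sup\theta.\label{F2}
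\end{gather}
We use nothing else about $F$. By \eqref{F1}, $F$ is monotone and $1$-Lipschitz for the supremum norm, and $F(\theta+c)=F(\theta)+c$ for constants $c$. The map $\theta\mapsto-F(-\theta)$ also satisfies \eqref{F1} and \eqref{F2}, so a change of signs exchanges the roles of sub and supersolutions.

Let $u^g$ be equal to $u$ in $\Omega$, to $\max\{u,g\}$ on $\partial\Omega$, and to $g$ outside $\overline\Omega$. Define $u_g$ likewise with the minimum. In our notation, \cite[Definition 2.1]{RR} reads as follows.

\begin{definition}\label{visc}
A bounded upper semicontinuous $u\colon\R^N\to\R$ is a \emph{viscosity subsolution} if $u\le g$ outside $\overline\Omega$ and
\[
F\big(I_\delta\phi(x)+J_\delta u^g(x)\big)\ge0
\]
whenever $\phi\in C^2(\R^N)$ touches $u$ from above in a ball $B_\delta(x)$ and either $x\in\Omega$, or $x\in\partial\Omega$ and $u(x)>g(x)$. \emph{Supersolutions} are defined symmetrically, with $u_g$ in place of $u^g$. A \emph{solution} is a function with both properties.
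\end{definition}

We will compare functions in a wider class, which allows errors at a fixed scale $\delta$.

\begin{definition}
Let $\delta>0$. A bounded upper semicontinuous $u\colon\R^N\to\R$ is a \emph{$\delta$-subsolution} if at every $x\in\R^N$ at least one of the following holds:
\begin{itemize}
\item[(B)] $d(x)\le\delta$ and $u(x)\le g(x)$;
\item[(E)] $x\in\overline\Omega$, and $F(J_\delta u(x))\ge-K\sigma(\delta)$ whenever $u-\phi$ has a global maximum at $x$ for some $\phi\in C^2(\R^N)$ with $|D^2\phi|\le K$.
\end{itemize}
For a \emph{$\delta$-supersolution} $v$, bounded and lower semicontinuous, we ask instead for $v(x)\ge g(x)$ in (B), and for $F(J_\delta v(x))\le K\sigma(\delta)$ at global minima of $v-\phi$ in (E).
\end{definition}

Outside $\overline\Omega$ only (B) is possible, so $u\le g\le v$ there.

\subsection{The comparison estimate}

We begin with two elementary facts. The first is the only place where \eqref{density} is used.

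\begin{lemma}\label{exit}
There is $\kappa>0$ with the following property. For every $x\in\overline\Omega$ and every $r>0$ with $r\ge d(x)$, some unit vector $z$ satisfies
\[
\nu\{t>r:\ x+tz\notin\overline\Omega\}\ge\kappa r^{-2s}.
\]
\end{lemma}

\begin{proof}
Take $y\in\partial\Omega$ with $|x-y|\le r$, and define $L$ by $c_0L^N=|B_1|+1$. The set $G=B_{Lr}(y)\setminus\big(\overline\Omega\cup\overline{B_r(x)}\big)$ has measure at least $r^N$ and lies in $B_{(L+1)r}(x)$. In polar coordinates,
\[
\int_{\mathbb S^{N-1}}\nu\{t>r:\ x+tz\notin\overline\Omega\}\,dz\ge\int_G\frac{dw}{|w-x|^{N+2s}}\ge\frac{r^{-2s}}{(L+1)^{N+2s}}.
\]
Choose $z$ at which the integrand on the left is at least its mean.
\end{proof}

\begin{lemma}\label{loglemma}
Let $q$ be a nonnegative quadratic form on $\R^{2N}$, let $Q=1+q$, and let $A=\int_\R\log(1+t^2)\,d\nu<\infty$. For all $X,W\in\R^{2N}$ and $\delta>0$,
\[
\int_{|t|>\delta}\log\frac{Q(X+tW)}{Q(X)}\,d\nu\le A\left(\frac{q(W)}{Q(X)}\right)^s.
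\]
\end{lemma}

\begin{proof}
The mean of the two numbers $Q(X\pm tW)$ is $Q(X)+t^2q(W)$. By concavity, the even part of the integrand is at most $\log\big(1+t^2q(W)/Q(X)\big)$. Integrate this bound over $\R$ and rescale $t$.
\end{proof}

Now we prove the main estimate.

\begin{theorem}\label{key}
For every $\eta>0$ there is $\delta\in(0,\ell)$ such that
\[
u\le v+3\eta\qquad\text{in }\R^N
\]
for every $\delta$-subsolution $u$ and every $\delta$-supersolution $v$.
\end{theorem}

\begin{proof}
We fix $\varepsilon$, $k$ and $\delta$, in this order and independently of $u$ and $v$. Take $\varepsilon>0$ so small that $\varepsilon\log(1+2|x|^2)\le\eta$ on $\overline\Omega$ and
\begin{equation}\label{eps}
2A\varepsilon-\frac{\eta}{s\ell^{2s}}\le-\varepsilon,\qquad 4A\varepsilon-a\kappa\eta\le-\varepsilon\ell^{2s}.
\end{equation}
Let
\[
q(x,y)=|x|^2+|y|^2+k^2|x-y|^2,\qquad Q=1+q,\qquad\Psi=\varepsilon\log Q,
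\]
with $k\ge1$ so large that
\begin{equation}\label{gpsi}
|g(x)-g(y)|\le\eta+\Psi(x,y)\qquad\text{for all }x,y\in\R^N.
\end{equation}
This is possible because only the pairs with $\Psi\le2\|g\|_\infty$ matter. They satisfy $|x|,|y|\le R$ and $|x-y|\le R/k$, where $R=e^{\|g\|_\infty/\varepsilon}$, and $g$ is uniformly continuous on $\overline{B_R}$. Since $Q(X)\ge1+|X|^2$, the Hessian
$D^2\Psi=\varepsilon\big(D^2q/Q-\nabla q\otimes\nabla q/Q^2\big)$
is bounded, say by $K$. Finally, choose
\begin{equation}\label{delta}
0<\delta<\min\{\ell,1/k\}\qquad\text{with}\qquad2K\sigma(\delta)<\varepsilon.
\end{equation}

Put $U(x,y)=u(x)-v(y)$ and $\Phi=U-\Psi$. It suffices to show that $\Phi\le2\eta$. Indeed, taking $x=y$ then gives the result in $\overline\Omega$, and $u\le v$ elsewhere. The function $\Phi$ is upper semicontinuous and tends to $-\infty$ at infinity, so it has a maximum point $\bar X=(\bar x,\bar y)$. Suppose that $\Phi(\bar X)>2\eta$. By \eqref{gpsi},
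\begin{equation}\label{drop}
u(x)\le g(x)\ \text{ and }\ v(y)\ge g(y)\quad\Longrightarrow\quad\Phi(x,y)\le\eta.
\end{equation}
The increments of $\Phi$ from $\bar X$ are nonpositive, and they are at most $-\eta$ where $\Phi\le\eta$. As $U=\Phi+\Psi$, Lemma \ref{loglemma} gives, for every $W\in\R^{2N}$,
\begin{multline}\label{basic}
\int_{|t|>\delta}\big(U(\bar X+tW)-U(\bar X)\big)\,d\nu\\
\le A\varepsilon\left(\frac{q(W)}{Q(\bar X)}\right)^s-\eta\,\nu\{|t|>\delta:\ \Phi(\bar X+tW)\le\eta\}.
\end{multline}
Write $\theta=J_\delta u(\bar x)$ and $\theta'=J_\delta v(\bar y)$. In (E) we use the test functions $\Psi(\cdot,\bar y)$ for $u$ and $-\Psi(\bar x,\cdot)$ for $v$.

\medskip
\emph{Case 1: \textup{(E)} holds for $u$ at $\bar x$ and for $v$ at $\bar y$.}
Take $W=(z,z)$ with $|z|=1$, so that $q(W)=2$. For $|t|>\ell$, both $\bar x+tz$ and $\bar y+tz$ lie outside $\overline\Omega$, and \eqref{drop} applies to them. By \eqref{basic} and \eqref{eps},
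\[
\theta(z)-\theta'(z)\le2A\varepsilon-\frac{\eta}{s\ell^{2s}}\le-\varepsilon.
\]
Now (E) and \eqref{F1} give $-2K\sigma(\delta)\le F(\theta)-F(\theta')\le-\varepsilon$, which contradicts \eqref{delta}.

\medskip
\emph{Case 2: \textup{(B)} holds for $u$ at $\bar x$ or for $v$ at $\bar y$.}
By symmetry we may assume the latter, that is, $d(\bar y)\le\delta$ and $v(\bar y)\ge g(\bar y)$. Then \eqref{drop} forces $u(\bar x)>g(\bar x)$, so (E) holds for $u$ at $\bar x$. Let $r=\max\{d(\bar x),\delta\}$. We have $r\le\ell$ and $r\le\delta+|\bar x-\bar y|$, whence
\[
k^2r^2\le(1+k|\bar x-\bar y|)^2\le2Q(\bar X).
\]
Take $W=(z,0)$ with $|z|=1$, so that $q(W)\le2k^2\le4Q(\bar X)/r^2$. By \eqref{drop}, $\Phi(\bar x+tz,\bar y)\le\eta$ whenever $\bar x+tz\notin\overline\Omega$. Thus \eqref{basic} and Lemma \ref{exit} yield
\[
\sup\theta\le4A\varepsilon\,r^{-2s},\qquad\inf\theta\le(4A\varepsilon-\kappa\eta)\,r^{-2s}.
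\]
From (E), \eqref{F2} and \eqref{eps} we obtain
\[
-K\sigma(\delta)\le F(\theta)\le(4A\varepsilon-a\kappa\eta)\,r^{-2s}\le-\varepsilon,
\]
which again contradicts \eqref{delta}.
\end{proof}

\begin{corollary}\label{comparison}
If $u$ is a viscosity subsolution and $v$ is a viscosity supersolution, then $u\le u^g\le v_g\le v$ in $\R^N$. In particular, $u\le g\le v$ on $\partial\Omega$.
\end{corollary}

\begin{proof}
The function $u^g$ is bounded and upper semicontinuous, and $u\le u^g$. Let $\delta>0$. If (B) fails for $u^g$ at $x$, then either $x\in\Omega$, or $x\in\partial\Omega$ and $u(x)>g(x)$. In both cases $u^g(x)=u(x)$, so a global maximum of $u^g-\phi$ at $x$ is also one of $u-\phi$. Then (E) follows from Definition \ref{visc}, \eqref{touch} and \eqref{F1}. Hence $u^g$ is a $\delta$-subsolution for every $\delta$, and likewise $v_g$ is a $\delta$-supersolution. Apply Theorem \ref{key} with arbitrary $\eta$.
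\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{main}]
Comparison and uniqueness follow from Corollary \ref{comparison}. We look for the solution in
\[
\mathcal C=\{u\in C(\R^N):\ u=g\text{ in }\R^N\setminus\Omega\},
\]
a nonempty complete metric space for the supremum distance.

\medskip
\emph{Step 1: the equation without small jumps.}
For $0<h<\ell$, let $m=\nu\{|t|>h\}$ and $\chi=\min\{1,d/h\}$. The formula
\[
Tu=\chi\Big(u+\frac1mF(J_hu)\Big)+(1-\chi)g
\]
defines a map from $\mathcal C$ to itself. Since $F$ commutes with the addition of constants,
\[
u(x)+\frac1mF(J_hu(x))=\frac1mF\Big(z\mapsto\int_{|t|>h}u(x+tz)\,d\nu\Big).
\]
Any $u,u'\in\mathcal C$ agree at $x+tz$ when $x\in\Omega$ and $|t|>\ell$. Hence, by \eqref{F1},
\[
\|Tu-Tu'\|_\infty\le\big(1-(h/\ell)^{2s}\big)\|u-u'\|_\infty.
\]
So $T$ has a fixed point $u_h\in\mathcal C$, and it satisfies
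\begin{equation}\label{fixed}
\chi\,F(J_hu_h)=m(1-\chi)(u_h-g).
\end{equation}

\emph{Step 2: uniform convergence.}
Let $\delta\ge h$. If (B) fails for $u_h$ at $x$, then $\chi(x)=1$ or $u_h(x)>g(x)$. In both cases $x\in\Omega$, so $\chi(x)>0$, and \eqref{fixed} gives $F(J_hu_h(x))\ge0$. By \eqref{touch} and \eqref{F1}, this implies (E). Thus $u_h$ is a $\delta$-subsolution and, symmetrically, a $\delta$-supersolution. With $\eta$ and $\delta$ as in Theorem \ref{key}, we get
\[
\|u_h-u_{h'}\|_\infty\le3\eta\qquad\text{for all }h,h'\le\delta.
\]
Therefore $u_h$ converges uniformly, as $h\to0$, to some $u\in\mathcal C$.

\medskip
\emph{Step 3: the limit is a solution.}
As $u\in\mathcal C$, we have $u^g=u$, and only points $x\in\Omega$ need to be tested. Let $\phi$ touch $u$ from above in $B_\delta(x)$, where $\delta>0$ is now arbitrary. Set $\psi=\phi+|\cdot-x|^2$, and let $K$ bound $|D^2\phi|$ and $|D^2\psi|$ in $B_\delta(x)$. Let $x_h$ maximize $u_h-\psi$ over $\overline{B_{\delta/2}(x)}$. Then $|x_h-x|^2\le2\|u_h-u\|_\infty\to0$.

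Fix $0<\rho<\delta/2$. For small $h$, we have $h\le\min\{\rho,d(x_h)\}$, and $\psi$ touches $u_h$ from above in $B_\rho(x_h)$. By \eqref{fixed} and \eqref{touch},
\[
0=F(J_hu_h(x_h))\le F(J_\rho u_h(x_h))+K\sigma(\rho).
\]
As $h\to0$, $J_\rho u_h(x_h)\to J_\rho u(x)$ uniformly on the sphere. Using \eqref{touch} once more, now for $u$ and $\phi$, we find
\[
0\le F(J_\rho u(x))+K\sigma(\rho)\le F\big(I_\delta\phi(x)+J_\delta u(x)\big)+2K\sigma(\rho).
\]
Letting $\rho\to0$ shows that $u$ is a subsolution. By symmetry it is also a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{data}]
Let $g_1\ge g_2$. Then $u_2\le g_1$ outside $\Omega$, and $u_2^{g_1}\ge u_2$ with equality in $\Omega$. Since $F$ is monotone, $u_2$ is a subsolution for the datum $g_1$, and so $u_2\le u_1$. Adding a constant to the datum adds it to the solution, and the $L^\infty$ estimate follows.

For the last claim, constants are solutions because $F(0)=0$. Hence $u\le\sup_{\R^N\setminus\Omega}g\le u(x_0)$, and $\phi=0$ touches $u$ from above in every ball $B_\delta(x_0)$. The function $\theta=J_\delta u(x_0)$ is nonpositive, so \eqref{F2} gives $0\le F(\theta)\le a\inf\theta$. Thus $\theta\equiv0$ for every $\delta$. By continuity, $u=u(x_0)$ on every line through $x_0$.
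\end{proof}

\section{Extensions}\label{sect-ext}

Theorems \ref{main} and \ref{data} have been proved for every $F$ that satisfies \eqref{F1} and \eqref{F2} with some $a\in(0,1]$. This class contains two further families considered in \cite{RR}.

\subsection{Constant coefficients}
For the equation $\sum_ia_i\Lambda_i^su=0$, with $a_i\ge0$ and $a_1,a_N>0$, take
\[
F=\frac{\sum_ia_i\mu_i}{\sum_ia_i},\qquad a=\frac{\min\{a_1,a_N\}}{\sum_ia_i}.
\]

\subsection{Operators of Pucci type}
Let $0<\alpha\le\beta$. The maximum of $\sum_ia_i\mu_i(\theta)$ over $\alpha\le a_i\le\beta$ has the same sign as
\[
F(\theta)=\max_{\alpha\le a_i\le\beta}\frac{\sum_ia_i\mu_i(\theta)}{\sum_ia_i},
\]
so both define the same sub and supersolutions. This $F$ satisfies \eqref{F1} and \eqref{F2} with $a=\alpha/(N\beta)$. The same holds with the minimum in place of the maximum.

\begin{remark}
The exponent $s$ is fixed throughout. The constant $A$ in Lemma \ref{loglemma} blows up as $s\nearrow1$, and we make no claim about that limit, which is the subject of a separate theorem in \cite{RR}.
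\end{remark}

\end{document}
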